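\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,hyperref}

\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\kk{{\bf k}}
\def\bd{{\bf d}}
\def\cA{\mathscr{A}}
\def\cD{\mathscr{D}}
\def\cF{\mathscr{F}}
\def\cH{\mathscr{H}}
\def\cL{\mathscr{L}}
\def\cO{\mathscr{O}}
\def\cU{\mathscr{U}}
\def\cY{\mathscr{Y}}
\def\bw#1#2{{\textstyle\bigwedge^{#1}}#2}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Is}{\mathsf{Is}}
\DeclareMathOperator{\Sym}{\mathsf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\subjclass[2020]{14M10, 14J70, 14C05, 14C34, 14J45}

\begin{document}

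\title[Fano schemes: universality and periods]{Fano schemes of smooth complete intersections: universality and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear spaces of given dimension on a general complete intersection form a smooth scheme of the expected dimension. We show that if the complete intersection is only assumed to be smooth, there is no restriction at all: every projective scheme is the scheme of $k$-planes, for some $k$, of a smooth cubic hypersurface. The same is true in every multidegree containing a degree at least~3 and, up to additional connected components, for intersections of three or more quadrics. Murphy's law therefore holds in all multidegrees except $(2)$ and $(2,2)$. We deduce that the fibers of period maps of Fano manifolds can be arbitrary as well.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the {\sf Fano scheme} $F_k(X)$, which parameterizes the projective $k$-planes contained in a smooth complete intersection $X$ of multidegree $\bd=(d_1,\dots,d_c)$, where $2\le d_1\le\dots\le d_c$. We ask which schemes arise in this way when $\bd$ is fixed, and apply the answer to the Torelli problem for Fano manifolds.

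There are two situations in which $F_k(X)$ is known to behave well. If $X$ is general, $F_k(X)$ is empty or smooth of the expected dimension (\cite{DM}). If $X\subset\P^n_\C$ is any smooth hypersurface of degree $d$ and $n$ is large with respect to $d$ and $k$, it still has the expected dimension, hence is a local complete intersection; this was proved by Harris, Mazur, and Pandharipande (\cite{HMP}), with a bound on $n$ that was much improved by Beheshti and Riedl (\cite{BR}). Outside of these situations, one has examples of excess dimension (\cite[Section~3]{BR}) and of non-reduced components, such as the families of lines on the Fermat quintic threefold (\cite{AK}).

In the terminology of Vakil (\cite{V}), a class of moduli spaces satisfies {\sf Murphy's law} if all singularities appear on it, up to smooth factors. He proved this law for many Hilbert schemes. In his examples, the ambient variety is a projective space and the complexity is carried by the subschemes. For Fano schemes, the subschemes are linear and the complexity has to be carried by a fixed number of equations of fixed degrees, which must moreover define a smooth variety. To our knowledge, whether this is possible was not known for any multidegree.

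We settle this question for all multidegrees, over any infinite field of characteristic other than~2 (Theorem~\ref{main}). Let $Z$ be a projective scheme.

If $d_c\ge3$, there is for every large $k$ a smooth complete intersection $X$ of multidegree $\bd$ with an isomorphism of schemes
\begin{equation*}
F_k(X)\simeq Z.
\end{equation*}
This applies in particular to cubic hypersurfaces, and holds in characteristic 2 as well.

If $\bd=(2,\dots,2)$ and $c\ge3$, there is for every large $k$ a smooth complete intersection $X$ of multidegree $\bd$ with
\begin{equation*}
F_k(X)\simeq Z\sqcup Z'
\end{equation*}
for some projective scheme $Z'$. We do not know whether $Z'$ can be taken to be empty.

In the two remaining multidegrees $(2)$ and $(2,2)$, all Fano schemes are smooth (\cite{R}). They are thus the only exceptions to Murphy's law (Corollary~\ref{dichotomy}). In our examples, $\dim(X)-2k$ stays constant as $k$ grows, and $k$ is large in terms of $Z$; we obtain no information on a fixed value of $k$.

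The period map of a family of Fano manifolds may have positive-dimensional fibers: for prime Fano threefolds of degree 10, the general fiber contains smooth projective surfaces (\cite{DIM}). By blowing up the $k$-planes of our cubics, we show that any complex projective scheme $Z$ is the base of a family of Fano manifolds which identifies $Z$, near each of its points, with a scheme-theoretic fiber of the period map (Theorem~\ref{periods}).

The construction has two steps. We first realize $Z$ by linear spaces on a very singular scheme, which we call a model. We then take a cone over the model, with a vertex of large dimension, and show that a general complete intersection having this cone as a linear section is smooth and acquires no new $k$-planes, even infinitesimally. For three quadrics, our model is derived from Reineke's realization of projective varieties as quiver Grassmannians (\cite{Re}; see \cite{Ri} for its history and an extension to all wild acyclic quivers).

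Models are defined in Section~\ref{sec:isotropic} and constructed in Section~\ref{sec:models}. Section~\ref{sec:linear} contains the passage to smooth complete intersections, and Section~\ref{sec:periods} the application to period maps.

\section{Isotropic subspaces}\label{sec:isotropic}

\subsection{Systems of forms}

Let $\kk$ be an infinite field. For a finite-dimensional vector space~$E$, we write $\P(E)$ for the space of lines in $E$ and set
\begin{equation*}
\Sym^\bd\! E^\vee:=\Sym^{d_1}\!E^\vee\oplus\dots\oplus\Sym^{d_c}\!E^\vee.
\end{equation*}
An element $g=(g_1,\dots,g_c)$ of this space is a {\sf system} on $E$. A subspace of $E$ on which $g$ vanishes is {\sf isotropic}. We denote by
\begin{equation*}
\Is(s,g)\subset\Gr(s,E)
\end{equation*}
the zero scheme of the restriction of $g$ to the tautological subbundle. If $X\subset\P(E)$ is defined by~$g$, then $F_k(X)=\Is(k+1,g)$.

All the morphisms below are defined over $\kk$, and we check that they are isomorphisms after passing to an algebraic closure. In these verifications, points and subspaces are understood to be geometric. Since $\kk$ is infinite, a general point of an affine space can always be chosen to be $\kk$-rational.

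\subsection{Local equations}

Given a decomposition $E=U\oplus N$ with $\dim(U)=s$, the graphs of the maps $\xi\in\Hom(U,N)$ form an affine chart of $\Gr(s,E)$. In this chart, $\Is(s,g)$ is defined by the coefficients of the system $x\mapsto g(x+\xi x)$ on $U$. We will eliminate variables from these equations as follows.

\begin{lemm}\label{elim}
Let $\Phi\colon H_1\oplus H_2\to H$ be a polynomial map between vector spaces. Assume that $\Phi$ vanishes on $H_1$ and that its differential at $0$ is injective on $H_2$. In a neighborhood of $0$, the zero scheme of $\Phi$ is then $H_1$.
\end{lemm}

\begin{proof}
Write $\Phi(h_1,h_2)=M(h_1,h_2)h_2$, where $M$ is a matrix of polynomials. Since $M(0,0)$ is injective, $M$ has a left inverse over the local ring at $0$.
\end{proof}

\subsection{Models}

We say that an isotropic subspace $U\subset E$ is {\sf saturated} if
\begin{equation*}
U=\{v\in E\mid d_xg(v)=0\ \text{ for all }x\in U\}.
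\end{equation*}
A {\sf model} is a triple $(E,g,s)$ such that all points of $\Is(s,g)$ are saturated.

\begin{lemm}\label{maximal}
In a model $(E,g,s)$, every isotropic subspace has dimension at most $s$.
\end{lemm}

\begin{proof}
If $U'$ is isotropic and $U\subset U'$ has dimension $s$, then $d_xg$ vanishes on $U'$ for all $x\in U$. Since $U$ is saturated, $U'=U$.
\end{proof}

\section{Models for projective schemes}\label{sec:models}

Let $Z$ be a projective $\kk$-scheme. After a Veronese embedding, we may assume that $Z$ is a scheme-theoretic intersection of quadrics in a projective space $\P(W)$, with $w:=\dim(W)\ge2$.

\subsection{One form of degree at least 3}

\begin{prop}\label{model-a}
For every $d\ge3$, there is a model $(E,g,s)$, where $g$ is a single form of degree~$d$, such that $\Is(s,g)\simeq Z$.
\end{prop}

Choose forms $h_1,\dots,h_\ell$ of degree $d$ on $W$ which define the scheme $Z$. Adding zero forms if necessary, we assume $\ell\ge w+3$. Set $B:=\kk^\ell$ and view an element $x\in W\otimes B$ as a matrix with columns $x_1,\dots,x_\ell\in W$. Its $2\times2$ minors define a quadratic map
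\begin{equation*}
q\colon W\otimes B\longrightarrow\bw2W\otimes\bw2B.
\end{equation*}
The zero locus of $q$ is the Segre variety $\P(W)\times\P(B)$, and its polarization is given by
\begin{equation*}
\mu(a\otimes\beta,a'\otimes\beta')=(a\wedge a')\otimes(\beta\wedge\beta').
\end{equation*}
Let $z_1,\dots,z_t$ be linear coordinates on the target of $q$ and set $Y:=\kk^t$. With $y\in Y$, we associate the linear form $\lambda_y:=\sum_i y_i^{d-2}z_i$. The model is
\begin{equation}\label{eq:model}
E:=Y\oplus(W\otimes B),\qquad g(y,x):=\lambda_y(q(x))+h(x),\qquad s:=t+\ell,
\end{equation}
where $h(x):=h_1(x_1)+\dots+h_\ell(x_\ell)$. We will show that its isotropic subspaces of dimension $s$ are the spaces $Y\oplus(a\otimes B)$, for $[a]\in Z$. This results from the comparison of two estimates.

\begin{lemm}\label{upper}
Let $K\subset Y$ be a subspace of codimension $j$. The common kernel $H_K$ of the forms~$\lambda_\kappa$, for $\kappa\in K$, has dimension at most $j$.
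\end{lemm}

\begin{proof}
We may assume that $K$ projects isomorphically onto the first $t-j$ coordinates. The vectors $\kappa$ which project to the standard basis give $t-j$ independent forms $\lambda_\kappa$.
\end{proof}

\begin{lemm}\label{lower}
Let $a\in W$ be non-zero and let $B'\subset B$ be a subspace of dimension at least~$4$. Let $P\subset W\otimes B$ be a subspace, with image $\bar P$ in $(W/a)\otimes B$. The span of $\mu(a\otimes B',P)$ has dimension at least $\frac32\dim(\bar P)$.
\end{lemm}

\begin{proof}
The span in question is isomorphic to $B'\wedge\bar P\subset(W/a)\otimes\bw2B$. Choose a basis $(v_1,\dots,v_{w-1})$ of $W/a$ and a basis $(e_1,\dots,e_\ell)$ of $B$ with $e_1,\dots,e_4\in B'$. Give $e_i$ the weight $2^i$ and $v_\alpha$ the weight $2^{\ell+1}\alpha$. The monomials $v_\alpha\otimes e_i$ then have distinct weights, and so do the monomials $v_\alpha\otimes(e_i\wedge e_{i'})$ with $i<i'$.

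The space $\bar P$ has a basis whose elements have distinct leading monomials. If one of them has leading monomial $v_\alpha\otimes e_i$, its product with $e_{i'}$, for $i'\in\{1,2,3,4\}\smallsetminus\{i\}$, has leading monomial $\pm v_\alpha\otimes(e_i\wedge e_{i'})$. We obtain at least $3\dim(\bar P)$ elements of $B'\wedge\bar P$, among which each leading monomial occurs at most twice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model-a}]
Consider the closed embedding
\begin{equation*}
\iota\colon\P(W)\longrightarrow\Gr(s,E),\qquad [a]\longmapsto U_a:=Y\oplus(a\otimes B).
\end{equation*}
Since $g(y,a\otimes\beta)=\sum_i\beta_i^dh_i(a)$, the scheme $\iota^{-1}(\Is(s,g))$ is $Z$. We have to show that $\Is(s,g)$ is a subscheme of $\iota(\P(W))$ and that its points are saturated.

We begin with points. Let $U$ be isotropic of dimension $s$, let $j$ be the codimension of $K:=U\cap Y$ in $Y$, and let $P$ be the projection of $U$ to $W\otimes B$, so that $\dim(P)=\ell+j$. For $(y,x)\in U$ and $\kappa\in K$, the polynomial $\epsilon\mapsto g(y+\epsilon\kappa,x)$ is zero. The coefficient of $\epsilon^{d-2}$ is $\lambda_\kappa(q(x))$, hence
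\begin{equation}\label{eq:HK}
q(P)\subset H_K\qquad\text{and}\qquad\mu(P,P)\subset H_K.
\end{equation}
By Lemma~\ref{upper}, the intersection of $\P(P)$ with the Segre variety is cut out in $\P(P)$ by at most $j$ quadrics, so it has dimension at least $\ell-1$. Its projection to $\P(W)$ therefore has a fiber of dimension at least $\ell-w\ge3$. In other words, $P$ contains $a\otimes B'$ for some $a\ne0$ and some $B'$ of dimension at least 4. The image $\bar P$ of $P$ in $(W/a)\otimes B$ has dimension at least $j$. From~\eqref{eq:HK} and the two lemmas, we get
\begin{equation*}
\tfrac32\dim(\bar P)\le\dim(H_K)\le j\le\dim(\bar P).
\end{equation*}
Thus $\bar P=0$ and $j=0$, that is, $U=U_a$.

We now compute the scheme structure at $U_a$. Complete $a$ to a basis $(a,v_1,\dots,v_{w-1})$ of $W$ and set $N:=\langle v_1,\dots,v_{w-1}\rangle\otimes B$. The corresponding chart has coordinates $\psi\in\Hom(B,N)$ and $\varphi\in\Hom(Y,N)$. With the notation $x_\beta:=a\otimes\beta+\psi\beta$, the equations of $\Is(s,g)$ are the coefficients of the polynomial
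\begin{equation}\label{eq:chart}
(y,\beta)\longmapsto\lambda_y\bigl(q(x_\beta)+\mu(x_\beta,\varphi y)+q(\varphi y)\bigr)+h(x_\beta+\varphi y).
\end{equation}
Let $\Phi(\psi,\varphi)$ be its component of bidegree $(d-1,1)$ in $(y,\beta)$. It vanishes when $\varphi=0$. The contribution of $h$ to $\Phi$ has degree $d-1\ge2$ in $\varphi$, so the differential of $\Phi$ at the origin takes $\varphi$ to the polynomial $\lambda_y(\mu(a\otimes\beta,\varphi y))$.

Assume that this polynomial is zero, and let $j$ be the rank of $\varphi$ and $K$ its kernel. Replacing $y$ with $y+\epsilon\kappa$, where $\kappa\in K$, and taking the coefficient of $\epsilon^{d-2}$, we find $\mu(a\otimes B,\varphi(Y))\subset H_K$. The two lemmas give $\frac32j\le j$, hence $\varphi=0$. By Lemma~\ref{elim}, the scheme $\Is(s,g)$ is therefore contained in $\{\varphi=0\}$ near $U_a$.

When $\varphi=0$, the component of bidegree $(d-2,2)$ of~\eqref{eq:chart} yields the equations $q(x_\beta)=0$. If we write $\psi=\sum_\alpha v_\alpha\otimes\psi_\alpha$, with $\psi_\alpha\in\End(B)$, they include the identities $\beta\wedge\psi_\alpha\beta=0$. These are linear equations in $\psi_\alpha$, and they say that $\psi_\alpha$ is a homothety. This proves the inclusion of schemes $\Is(s,g)\subset\iota(\P(W))$.

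Finally, since $q(a\otimes\beta)=0$, we have
\begin{equation*}
d_{(y,a\otimes\beta)}g(y',x')=\lambda_y(\mu(a\otimes\beta,x'))+d_{a\otimes\beta}h(x').
\end{equation*}
If this vanishes for all $y$ and $\beta$, then $\mu(a\otimes B,x')=0$, and $x'\in a\otimes B$ by Lemma~\ref{lower}. So $U_a$ is saturated.
\end{proof}

\subsection{Three quadratic forms}

\begin{prop}\label{model-b}
Assume that $\kk$ does not have characteristic $2$. There is a model $(E,g,s)$, where $g=(g_1,g_2,g_3)$ consists of quadratic forms, such that $g_1$ is non-degenerate, $\dim(E)=2s$, and $Z$ is isomorphic to an open and closed subscheme of $\Is(s,g)$.
\end{prop}

\begin{proof}
We first describe $Z$ in terms of invariant subspaces, as in~\cite{Re}. Each quadratic equation $Q$ of $Z$ defines a linear form on the symmetric tensors in $W\otimes W$, with value $Q(a)$ at $a\otimes a$. Let $D$ be the common kernel of these linear forms, and set $L:=D\oplus W$ and $r:=w+1\ge3$. Let $\theta_1,\dots,\theta_w\in\End(L)$ be zero on $W$ and be given on $D$ by the contractions $D\to W$ with the elements of a basis of $W^\vee$. Let $\theta_r$ be the projector onto $D$.

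Let $G$ be the scheme parameterizing the subspaces of $L$, of all dimensions, that are stable under $\theta_1,\dots,\theta_r$. A point of $G$ with values in a scheme $S$ is of the form $\cD\oplus\cL$, where $\cD\subset D\otimes\cO_S$ and $\cL\subset W\otimes\cO_S$ are subbundles. The locus where both have rank 1 is open and closed in $G$. On this locus, stability means $\cD\subset W\otimes\cL$, which by symmetry is equivalent to $\cD=\cL\otimes\cL$. We are therefore parameterizing line subbundles $\cL$ with $\cL\otimes\cL\subset D\otimes\cO_S$, and the locus is isomorphic to $Z$.

It remains to realize $G$ as $\Is(s,g)$. We use the classical device of encoding many operators in two block matrices. Let $M:=\bigoplus_{i\in\Z/r\Z}L_i$, where each $L_i$ is a copy of $L$, and let $\sigma\in\End(M)$ be the shift, which maps $L_i$ identically to $L_{i+1}$. Let $T_2\in\End(M)$ act on the $L_i$ by pairwise distinct scalars, and set $T_3:=\sigma+\bigoplus_i\theta_i$. On $E:=M\oplus M^\vee$, define
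\begin{equation*}
g_1(m,\eta):=\eta(m),\qquad g_2(m,\eta):=\eta(T_2m),\qquad g_3(m,\eta):=\eta(T_3m),
\end{equation*}
and take $s:=\dim(M)$. A subbundle $\cU\subset E\otimes\cO_S$ of rank $s$ which is isotropic for $g_1$ equals its own orthogonal. In particular, $(E,g,s)$ is a model. Moreover, for $i\in\{2,3\}$, such a subbundle is isotropic for $g_i$ if and only if it is stable under the self-adjoint operator $\widetilde T_i:=T_i\oplus T_i^\vee$.

The projectors $p_i$ onto $L_i\oplus L_i^\vee$ are polynomials in $\widetilde T_2$. Since $T_3^\vee(L_i^\vee)\subset L_i^\vee\oplus L_{i-1}^\vee$ and $r\ge3$, we have $\sum_ip_{i+1}\widetilde T_3p_i=\sigma\oplus0$. The $r$-th power of this operator is the projector onto $M$. It follows that the $S$-points of $\Is(s,g)$ are the subbundles $\cU'\oplus\cU'^\perp$, where $\cU'\subset M\otimes\cO_S$ is stable under $T_2$ and $T_3$, and $\cU'^\perp\subset M^\vee\otimes\cO_S$ is its annihilator. Stability under the $p_i$ and $\sigma$ means that $\cU'$ is the sum of $r$ copies of one subbundle of $L\otimes\cO_S$. Stability under $T_3$ then means that this subbundle is stable under all the $\theta_i$. Hence $\Is(s,g)\simeq G$.
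\end{proof}

\section{Linear spaces on smooth complete intersections}\label{sec:linear}

We can now state our main theorem.

\begin{theo}\label{main}
Let $Z$ be a projective scheme over an infinite field $\kk$ and let $\bd=(d_1,\dots,d_c)$, with $2\le d_1\le\dots\le d_c$. Assume that one of the following holds:
\begin{itemize}
\item[\rm(a)] $d_c\ge3$;
\item[\rm(b)] $d_c=2$, $c\ge3$, and $\kk$ does not have characteristic $2$.
\end{itemize}
There is an integer $e_0$ with the following property. For every $e\ge e_0$ and every $k$ which is large enough in terms of $Z$, $\bd$, and $e$, there is a smooth complete intersection $X$ over $\kk$, of multidegree $\bd$ and dimension $2k+e$, such that $Z$ is isomorphic to $F_k(X)$ in case {\rm(a)}, and to an open and closed subscheme of $F_k(X)$ in case {\rm(b)}.
\end{theo}

We construct $X$ in Section~\ref{sec:extension}, find the points of $F_k(X)$ in Section~\ref{sec:points}, and determine its scheme structure in Section~\ref{sec:scheme}.

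\subsection{General extensions of a cone}\label{sec:extension}

Let $(E,g,s)$ be the model of Proposition~\ref{model-a} in case (a) and of Proposition~\ref{model-b} in case (b), completed by zero forms so that $g$ has multidegree $\bd$. Set $b:=\dim(E)-s$ and $e_0:=2b$, and fix $e\ge e_0$. Given $u=k+1>s$, choose vector spaces $R$ and $T$ with
\begin{equation*}
\dim(R)=u-s,\qquad\dim(T)=m:=u+e-b+c-1,
\end{equation*}
and set
\begin{equation*}
A:=E\oplus R,\qquad V:=A\oplus T.
\end{equation*}
Thus $\dim(A)=u+b$ and $\dim(\P(V))=2k+e+c$. Let $\cA\subset\Sym^\bd\!V^\vee$ be the affine space of systems $f$ whose restriction to $A$ is the pullback of $g$ by the projection $A\to E$. For $f\in\cA$, we denote by $X_f\subset\P(V)$ the scheme that it defines.

If $t_1,\dots,t_m$ are coordinates on $T$, the {\sf normal derivatives} $(\partial f_i/\partial t_\alpha)\vert_A$ are arbitrary forms of degrees $d_i-1$, which vary independently as $f$ varies in $\cA$. The next lemma is a Bertini statement of the kind studied in~\cite{KA}.

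\begin{lemm}\label{smooth}
For $f\in\cA$ general, $X_f$ is a smooth complete intersection of dimension $2k+e$.
\end{lemm}

\begin{proof}
At a point outside $\P(A)$, the 1-jet of $f$ is arbitrary. The conditions that $f$ vanish and that its differential have rank less than $c$ at this point thus have codimension $\dim(\P(V))+1$ in~$\cA$. At a point of $\P(A)$, the $c\times m$ matrix of normal derivatives is arbitrary, so it has rank less than $c$ in codimension
\begin{equation*}
m-c+1=u+e-b\ge u+b>\dim(\P(A)).
\end{equation*}
For $f$ general, the differential therefore has rank $c$ at every point of $X_f$.
\end{proof}

From now on, the letter $C$ stands for constants which may depend on the model, on $\bd$, and on $e$, but not on $u$ or on the integer $j$ below.

Let $U$ be a vector space of dimension $u$ and let $K\subset U$ be a subspace of codimension $j\in\{1,\dots,u\}$. We denote by $\nu(j)$ the dimension of the space of systems on $U$ that vanish on $K$.

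\begin{lemm}\label{count}
Let $C$ be a constant. For $u$ large enough and all $j\in\{1,\dots,u\}$, we have
\begin{equation*}
\nu(j)>j(2u-j)+Cj.
\end{equation*}
In case {\rm(a)}, we even have $\nu(j)>Cju$.
\end{lemm}

\begin{proof}
In suitable coordinates, the ideal of $K$ is generated by $j$ variables and contains $\frac12j(2u-j+1)$ quadratic monomials. In case (b), this gives
\begin{equation*}
\nu(j)\ge\tfrac32j(2u-j)\ge j(2u-j)+\tfrac12ju.
\end{equation*}
In case (a), multiply these monomials by the $u$ variables. Each cubic monomial is obtained at most three times, so the ideal has dimension at least $\frac16ju^2$ in degree 3, hence also in degree $d_c$. Both inequalities follow.
\end{proof}

\subsection{The points of the Fano scheme}\label{sec:points}

For every $f\in\cA$, there is a closed embedding
\begin{equation}\label{eq:embedding}
\Is(s,g)\longrightarrow\Is(u,f)=F_k(X_f),\qquad U_0\longmapsto U_0\oplus R.
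\end{equation}

\begin{prop}\label{points}
For $u$ large enough and $f\in\cA$ general, the embedding~\eqref{eq:embedding} is surjective.
\end{prop}

\begin{proof}
For $j\ge1$, let $\Sigma_j\subset\Gr(u,V)$ be the set of subspaces $U$ such that $K:=U\cap A$ has codimension $j$ in $U$ and is isotropic. This set does not depend on $f$. By Lemma~\ref{maximal}, the projection of $K$ to $E$ has dimension at most $s$. Hence $K$ is contained in the $u$-dimensional space $P\oplus R$ for some $P\in\Gr(s,E)$. Choosing successively $P$, $K$, and $U$, we obtain
\begin{equation*}
\dim(\Sigma_j)\le sb+j(u-j)+j(\dim(V)-u)\le j(2u-j)+Cj.
\end{equation*}
For $U\in\Sigma_j$, restriction to $U$ maps $\cA$ onto the space of systems that vanish on $K$, because the linear forms vanishing on $A$ restrict onto those vanishing on $K$. The condition $f\vert_U=0$ thus has codimension $\nu(j)$ in $\cA$. By Lemma~\ref{count}, this exceeds $\dim(\Sigma_j)$.

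For $f$ general, every isotropic subspace $U$ of dimension $u$ is therefore contained in $A$. Its projection $U_0$ to $E$ has dimension at most $s$, which forces $U=U_0\oplus R$ and $\dim(U_0)=s$.
\end{proof}

\subsection{The scheme structure}\label{sec:scheme}

Since $\Is(s,g)$ may be singular, it is not enough to compare tangent spaces in~\eqref{eq:embedding}. We prove a stronger statement, to which Lemma~\ref{elim} will apply.

Let $U_0\in\Is(s,g)$ and $U:=U_0\oplus R$. We regard $\Sym^\bd\!U_0^\vee$ as a subspace of $\Sym^\bd\!U^\vee$ by means of the projection $x\mapsto\bar x$ from $U$ to $U_0$. Since $V/U=(E/U_0)\oplus T$, a tangent vector to $\Gr(u,V)$ at $U$ has three components
\begin{equation*}
\psi\in\Hom(U_0,E/U_0),\qquad\varphi\in\Hom(R,E/U_0),\qquad\tau\in\Hom(U,T).
\end{equation*}
The differential of the equations of $\Is(u,f)$ takes $\psi$ into $\Sym^\bd\!U_0^\vee$, and takes $\varphi$ and $\tau$ to the systems $\delta(\varphi)$ and $\delta_f(\tau)$ whose values at $x=\bar x+r$ are
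\begin{equation*}
\delta(\varphi)(x)=d_{\bar x}g(\varphi r),\qquad
\delta_f(\tau)(x)=\sum_\alpha t_\alpha(\tau x)\,\frac{\partial f}{\partial t_\alpha}(x).
\end{equation*}

\begin{prop}\label{injective}
For $u$ large enough, $f\in\cA$ general, and all $U_0\in\Is(s,g)$, the relation
\begin{equation*}
\delta(\varphi)+\delta_f(\tau)\in\Sym^\bd\!U_0^\vee
\end{equation*}
implies $\varphi=0$ and $\tau=0$.
\end{prop}

\begin{proof}
Assume first $\tau=0$. The system $\delta(\varphi)$ is then pulled back from $U_0$ and vanishes on $U_0$, hence it is zero. Since $U_0$ is saturated, $\varphi=0$.

We exclude $\tau\ne0$ by a dimension count. If $\tau$ has rank $j\ge1$ and kernel $K$, the linear forms $t_\alpha\circ\tau$ generate the ideal of $K$. As the normal derivatives are arbitrary, $f\mapsto\delta_f(\tau)$ maps $\cA$ onto the space of systems on $U$ that vanish on $K$. Let $\Theta_j$ be the set of quadruples $(U_0,\gamma,\tau,\varphi)$, with $\gamma\in\Sym^\bd\!U_0^\vee$ and $\tau$ of rank $j$, such that
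\begin{equation}\label{eq:onK}
(\gamma-\delta(\varphi))\vert_K=0.
\end{equation}
The equation $\delta_f(\tau)=\gamma-\delta(\varphi)$ has no solution $f$ unless~\eqref{eq:onK} holds, and its solutions then have codimension $\nu(j)$ in $\cA$. It is therefore enough to prove $\dim(\Theta_j)<\nu(j)$. Note that the pair $(U_0,\gamma)$ depends on a bounded number of parameters.

In case (a), the bound
\begin{equation*}
\dim(\Theta_j)\le C+j(u+m)+bu
\end{equation*}
suffices, by the second inequality of Lemma~\ref{count}.

In case (b), we need to use~\eqref{eq:onK}. Stratify $\Theta_j$ by the codimension $j_0\le\min(j,s)$ of the projection $\bar K$ of $K$ in $U_0$. The annihilator of $K$ is a $j$-dimensional subspace of $U^\vee$ which meets $U_0^\vee$ in dimension $j_0$. Hence $K$ depends on at most $s^2+(j-j_0)(u-j)$ parameters. Once $K$ is chosen, $\tau$ depends on $jm$ parameters.

Let $x\in K$ and $r\in K\cap R$. Evaluating the first component of~\eqref{eq:onK} at $x+r$ and at $x$, and subtracting, we obtain $d_{\bar x}g_1(\varphi r)=0$. The non-degenerate form $g_1$ identifies $E/U_0$ with $U_0^\vee$, so $\varphi$ maps $K\cap R$ into the annihilator of $\bar K$, which has dimension $j_0$. Since $K\cap R$ has codimension at most $j$ in $R$, the map $\varphi$ depends on at most $j_0u+js$ parameters. The stratum thus has dimension at most
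\begin{equation*}
(j-j_0)(u-j)+jm+j_0u+Cj=j(u-j)+jm+jj_0+Cj.
\end{equation*}
As $j_0$ and $m-u$ are bounded, this is at most $j(2u-j)+Cj$ for a larger constant $C$, and Lemma~\ref{count} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $u$ large and a $\kk$-point $f\in\cA$ for which the conclusions of Lemma~\ref{smooth} and Propositions~\ref{points} and~\ref{injective} hold. In view of Propositions~\ref{model-a} and~\ref{model-b}, it suffices to show that~\eqref{eq:embedding} is an isomorphism near each point $U=U_0\oplus R$.

Identify $E/U_0$ with a complement of $U_0$ in $E$, so that $(\psi,\varphi,\tau)$ become coordinates on a chart of $\Gr(u,V)$. Let $\Phi(\psi,\varphi,\tau)$ be the class in $\Sym^\bd\!U^\vee/\Sym^\bd\!U_0^\vee$ of the system
\begin{equation*}
x=\bar x+r\longmapsto f(x+\psi\bar x+\varphi r+\tau x).
\end{equation*}
When $\varphi$ and $\tau$ vanish, this system is $g(\bar x+\psi\bar x)$, hence $\Phi(\psi,0,0)=0$. By Proposition~\ref{injective}, the differential of $\Phi$ at the origin is injective in the variables $(\varphi,\tau)$. Lemma~\ref{elim} shows that near $U$, the scheme $\Is(u,f)$ is contained in $\{\varphi=0,\ \tau=0\}$. There, its equations are the coefficients of $g(\bar x+\psi\bar x)$, which are the equations of $\Is(s,g)$.
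\end{proof}

\subsection{Murphy's law}

\begin{coro}\label{dichotomy}
Assume that $\kk$ does not have characteristic $2$.

\noindent{\rm(a)} If $\bd=(2)$ or $\bd=(2,2)$, all Fano schemes of smooth complete intersections of multidegree $\bd$ are smooth.

\noindent{\rm(b)} For any other $\bd$, every affine $\kk$-scheme of finite type is isomorphic to an open subscheme of a Fano scheme of a smooth complete intersection of multidegree $\bd$.
\end{coro}

\begin{proof}
The Fano schemes of a smooth quadric are orthogonal Grassmannians, and the smoothness of those of a smooth intersection of two quadrics is~\cite[Theorem~2.6]{R}. For (b), apply Theorem~\ref{main} to a projective closure.
\end{proof}

\begin{rema}[Fields of definition]
The isomorphism of Theorem~\ref{main}(a) is defined over $\kk$. For every projective scheme $Z$ over a number field, there is thus a smooth cubic hypersurface over the same field which contains a $k$-plane defined over an extension $\kk'$ exactly when $Z(\kk')\ne\varnothing$. Likewise, every finite Galois set is the set of all $k$-planes of a smooth cubic.
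\end{rema}

\section{Periods of Fano manifolds}\label{sec:periods}

We now take $\kk=\C$. The Kuranishi space $\Def(Y)$ of a Fano manifold $Y$ is smooth, because $H^2(Y,T_Y)=0$ by Nakano vanishing. The Hodge filtrations on the cohomology of the fibers of the Kuranishi family define the {\sf local period map} $\wp_Y$, from $\Def(Y)$ to a product of flag varieties. We call the scheme-theoretic fiber of $\wp_Y$ through the origin the {\sf period fiber} of $Y$. It is a germ of complex space, and it is a reduced point if and only if $Y$ satisfies the infinitesimal Torelli theorem.

\begin{theo}\label{periods}
Let $Z$ be a complex projective scheme. There is a smooth projective morphism $\cY\to Z$, whose fibers $Y_z$ are Fano manifolds of Picard number $2$, such that for every $z\in Z(\C)$, the classifying map $(Z,z)\to\Def(Y_z)$ is an isomorphism onto the period fiber of $Y_z$.
\end{theo}

\subsection{Blowups of cubics along linear spaces}

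Let $X\subset\P^{n+1}$ be a smooth cubic and let $\Lambda\subset X$ be a $k$-plane, with $k\ge2$ and $n\ge2k$. Let $\pi\colon Y\to X$ be the blowup of $\Lambda$.

\begin{lemm}\label{fano}
The variety $Y$ is a Fano manifold of Picard number $2$.
\end{lemm}

\begin{proof}
The Picard number of $X$ is 1 by the Lefschetz theorem. The projection from $\Lambda$, which fibers $Y$ in residual quadrics, defines together with $\pi$ an embedding $Y\subset\P^{n+1}\times\P^{n-k}$. If $H$ and $H'$ are the two hyperplane classes, the exceptional divisor has class $H-H'$, and
\begin{equation*}
-K_Y=(n-1)H-(n-k-1)(H-H')=kH+(n-k-1)H'
\end{equation*}
is ample.
\end{proof}

Let $\cH$ be the space of smooth cubics in $\P^{n+1}$. We use the following classical facts, valid for $n\ge3$ (\cite{G}; see also~\cite[Chapter~6]{Vo}). One has $H^0(X,T_X)=0$; a germ $S\subset\cH$ of a transversal slice to the $\PGL_{n+2}$-orbit of $[X]$ is a Kuranishi space for $X$; and the period map of $H^n$ is an immersion on $S$.

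Let $\cF\to S$ be the relative Fano scheme of $k$-planes. Its central fiber is $F_k(X)$. Blowing up the universal $k$-plane, we obtain a smooth family over $\cF$ whose fiber at $[\Lambda]$ is $Y$.

\begin{lemm}\label{kuranishi}
This family identifies the germ $(\cF,[\Lambda])$ with $\Def(Y)$.
\end{lemm}

\begin{proof}
The variety $I$ of pairs consisting of a smooth cubic and a $k$-plane on it is open in a projective bundle over a Grassmannian, hence smooth. The map $\PGL_{n+2}\times S\to\cH$ is a local isomorphism, and so is its base change $\PGL_{n+2}\times\cF\to I$. Therefore $\cF$ is smooth.

Let $T_X\langle\Lambda\rangle$ be the kernel of the surjection $T_X\to N_{\Lambda/X}$. The first-order deformations of the pair $(X,\Lambda)$ are classified by $H^1(X,T_X\langle\Lambda\rangle)$ (\cite[Section~3.4.4]{S}). Since $S$ is a Kuranishi space and $X$ has no infinitesimal automorphisms, they are also classified by the tangent space to $\cF$ at~$[\Lambda]$.

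On the other hand, the cokernel of $T_Y\to\pi^*T_X$ is the universal quotient bundle on the exceptional divisor $\P(N_{\Lambda/X})$ (\cite[Lemma~15.4]{F}), whose derived direct image is $N_{\Lambda/X}$. Hence $R\pi_*T_Y\simeq T_X\langle\Lambda\rangle$. In particular, $H^0(Y,T_Y)=0$, and lifting vector fields to $Y$ gives an isomorphism
\begin{equation*}
H^1(X,T_X\langle\Lambda\rangle)\simeq H^1(Y,T_Y),
\end{equation*}
which takes a deformation of the pair to its blowup. Our family thus has a smooth base and a bijective Kodaira--Spencer map, which proves the lemma.
\end{proof}

\subsection{The period fibers}

\begin{proof}[Proof of Theorem~\ref{periods}]
By Theorem~\ref{main}, there is a smooth cubic $X$ of dimension $n\ge2k$, with $k\ge2$, such that $F_k(X)\simeq Z$. Let $\cY$ be the blowup of $X\times Z$ along the universal $k$-plane. It is smooth over $Z$, its formation commutes with base change, and its fibers are Fano manifolds of Picard number~2 by Lemma~\ref{fano}.

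Let $z=[\Lambda]$. By Lemma~\ref{kuranishi}, the classifying map is the inclusion in $(\cF,[\Lambda])$ of the central fiber of $\cF\to S$. By the blowup formula, the variation of Hodge structure of the family over $\cF$ is the direct sum of the pullback of the variation over $S$ and of constant Hodge structures of Tate type. So $\wp_{Y_z}$ is the composition of $\cF\to S$ with an immersion. Its scheme-theoretic fiber through the origin is therefore the germ of $F_k(X)$ at $[\Lambda]$.
\end{proof}

Passing to projective closures, we obtain the following local statement.

\begin{coro}
Every germ of a scheme of finite type over $\C$ is analytically isomorphic to the period fiber of a Fano manifold.
\end{coro}

\end{document}
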